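# Outage-Optimal Transmission in Massive MIMO Systems: Telatar's Conjecture for Large Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the input covariance matrix that minimizes the outage probability of a quasi-static Rayleigh fading multiple-input multiple-output (MIMO) channel. Telatar conjectured in 1999 that it divides the power equally among a subset of the transmit antennas. The conjecture is true for one receive antenna, but it has a counterexample with two antennas at each end. We prove that it holds exactly for all sufficiently large arrays, provided that the antenna ratio, the signal-to-noise ratio (SNR), and the rate per antenna stay in a fixed compact range. No restriction is placed on the outage probability. For $r$ receive antennas and SNR $P$, we find in this regime that (1) all nonzero eigenvalues of every optimal covariance matrix are equal, (2) isotropic transmission is the unique optimum for rates up to $r\log(1+P)$, and (3) this threshold is sharp, since at any larger rate per antenna a sufficiently wide transmit array must switch antennas off.

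## I. Introduction

When a codeword sees one fading realization that is unknown to the transmitter, the basic performance limit is the outage probability. For the i.i.d. Rayleigh MIMO channel, Telatar [1] expressed this limit as a non-convex minimization over input covariance matrices. He conjectured that the minimizer gives equal power to some antennas and none to the others. Abbe, Huang, and Telatar [2] proved this for one receive antenna; related results and limiting SNR regimes are treated in [3]. Li, Yan, and Gu [4] gave a counterexample for the $2\times2$ channel. They found none numerically for three or four receive antennas and asked for which parameters the conjecture holds.

A similar structure appears in massive MIMO. In their analysis of artificial noise, Zhu, Schober, and Bhargava [5] encounter a weighted sum of Wishart matrices. They let all dimensions grow in proportion and replace the sum by one scaled Wishart matrix with an effective number of degrees of freedom. The received signal covariance in Telatar's problem is also a weighted sum of Wishart matrices. His conjecture says that a single Wishart matrix, with a suitable number of degrees of freedom, is always best.

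Two difficulties arise in proving this for large arrays. First, the replacement in [5] matches two moments, whereas the conjecture is exact and would be refuted by a single antenna with a different power. Second, antennas are switched off only at rates far in the upper tail of the mutual information. Gaussian approximations such as [6] do not apply there, and the large-deviation analysis in [7] assumes isotropic inputs.

In this paper, we prove that the replacement is exact at the optimum in the proportional regime. We condition on the mutual information being equal to the target rate and show that the channel still hardens. We then vary the power of one antenna, whose response obeys a Riccati equation. This equation forces all active antennas to have nearly the same power, and an exact identity removes the remaining differences.

Pairwise optimality conditions were used in [2]. Combining integration by parts with a variance inequality is a standard random matrix method [6]. We also use the interlacing description of Wishart eigenvalues [8], [9] and the inequalities of Prékopa [10] and Brascamp and Lieb [11].

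*Notations:* The superscript $H$ denotes the conjugate transpose, logarithms are natural, and $x^\pm=\max\{\pm x,0\}$. The positive constants $c$ and $C$ may change from line to line. They and the $O(\cdot)$ terms are uniform in the array size and the antenna index.

## II. System Model

This section describes the channel, the large-system regime, and the conditional law used in the analysis. Table I collects the main variables.

**Table I. Main variables.**

| Symbol | Description |
|---|---|
| $t,\ r,\ n$ | Numbers of transmit, receive, and active antennas |
| $P,\ R$ | Total power and target rate |
| $q_i,\ z_i=rq_i$ | Power and scaled power of antenna $i$ |
| $L$ | Mutual information |
| $G,\ f$ | $\Pr\{L\ge R\}$ and the density of $L$ at $R$ |
| $\langle\cdot\rangle$ | Expectation given $L=R$ |
| $\kappa_i$ | Conditional mean of $q_i\,\partial L/\partial q_i$ |
| $s$ | Tilt caused by the conditioning |

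### A. Channel Model and Outage Probability

Let $H\in\mathbb C^{r\times t}$ have i.i.d. $\mathcal{CN}(0,1)$ entries. For an input covariance matrix $Q$, put $L=\log\det(I+HQH^H)$ and $G(Q)=\Pr\{L\ge R\}$. The outage probability is [1]

$$P_{\rm out}=1-\max_{Q\succeq0,\ \operatorname{tr}Q\le P}G(Q).\tag{1}$$

A maximizer has trace $P$, and $G$ depends only on the nonzero eigenvalues $q_1,\dots,q_n$ of $Q$. We call $q=(q_1,\dots,q_n)$ an *allocation*. A *level* is a maximal set of indices with equal power. Each level contributes one scaled Wishart matrix to $HQH^H$. Telatar's conjecture states that every optimal allocation has one level.

### B. Large-System Regime

We fix $K\ge1$ and assume

$$t/r,\quad P,\quad R/r\ \in\ [1/K,K].\tag{2}$$

Constants may depend on $K$. We take $r$ large enough that $R\ge\log2$.

### C. Conditioning on the Outage Boundary

Let $Y=[y_1,\dots,y_n]$ have independent columns $y_i\sim\mathcal{CN}(0,q_iI_r)$, so that $L=\log\det(I+YY^H)$. Define

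$$W=Y^HY,\qquad B=(I+YY^H)^{-1},\qquad J=Y^HBY=W(I+W)^{-1},$$

$$m=\operatorname{tr}J=r-\operatorname{tr}B,\qquad X_i=\frac{W_{ii}}{q_i},\qquad \mathcal E=\sum_iX_i,\qquad S=\frac{\mathcal E-rn}{m}.$$

For an index set $\mathcal A$, let $m_{\mathcal A}=\sum_{j\in\mathcal A}J_{jj}$.

The density of $Y$ is $p_q=e^{-\mathcal E}\prod_i(\pi q_i)^{-r}$. The set $\{L=R\}$ is a smooth compact hypersurface that does not depend on $q$. We write

$$f=\int p_q\,\delta(L-R)\,dY,\qquad \langle F\rangle=\frac1f\int F\,p_q\,\delta(L-R)\,dY.$$

Variances, covariances, and norms $\|F\|_p=\langle|F|^p\rangle^{1/p}$ refer to this conditional law. On the hypersurface,

$$0\le J_{ii}\le\min\{1,W_{ii}\},\quad \tfrac12\le m\le r,\quad \operatorname{tr}B\ge re^{-R/r},\quad R^4\le256\,m^3\operatorname{tr}W.\tag{3}$$

The second bound uses $m\ge1-\det(I-J)=1-e^{-R}$, and the third is the arithmetic–geometric mean inequality. The last follows from $\log(1+x)\le4x(1+x)^{-3/4}$ and Hölder's inequality.

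Finally, put

$$\kappa_i=\langle J_{ii}\rangle,\quad \bar m=\langle m\rangle,\quad s=\langle S\rangle,\quad \rho_{ij}=\langle W_{ij}J_{ji}\rangle,\quad \Delta_{ij}=\frac{\rho_{ij}}{q_i}-\kappa_j.$$

Invariance under complex conjugation shows that $\rho_{ij}=\rho_{ji}$ is real.

## III. Outage Probability Analysis

We first state the main results. We then give the identities and concentration bounds on which they rest, and reduce the proof to two cases.

### A. Optimal Input Covariance

*Theorem 1:* For every $K\ge1$, there is an $r_0(K)$ with the following property. If $r\ge r_0(K)$ and (2) holds, every maximizer in (1) has the form

$$Q=\frac Pk\,\Theta\operatorname{diag}(\underbrace{1,\dots,1}_{k},0,\dots,0)\,\Theta^H$$

for a unitary matrix $\Theta$ and some $k\in\{1,\dots,t\}$.

The proof occupies the rest of this section and Sections IV and V. The next result concerns the value of $k$ and does not require (2).

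*Theorem 2:* Let $r\ge2$, $R>0$, and $x=(e^{R/r}-1)/P$.

1. If $x\le1$, every maximizer in (1) has rank $t$.
2. If $x>1$ and $t\ge r$, a maximizer with $k$ equal nonzero eigenvalues satisfies

$$\frac kr\le\frac{e^{R/r}}{P(x-1-\log x)}.\tag{4}$$

*Proof:* See Appendix E. ∎

*Remark 1:* Under the conditions of Theorem 1, $(P/t)I$ is therefore the unique optimum when $R\le r\log(1+P)$. At higher rates, antennas are switched off once $t/r$ exceeds the bound in (4).

*Remark 2:* Some condition on the array size is necessary in view of [4]. Our proof uses compactness and gives no numerical value for $r_0(K)$.

### B. Exact Identities and Optimality Conditions

For a smooth vector field $U(Y)\in\mathbb C^{r\times n}$, define

$$U[F]=\frac12\frac{d}{d\epsilon}F(Y+\epsilon U)\Big|_{\epsilon=0},\qquad \operatorname{div}U=\operatorname{Re}\sum_{a,i}\frac{\partial U_{ai}}{\partial Y_{ai}},$$

where the partial derivatives are Wirtinger derivatives. The radial field $V=Y$ satisfies

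$$V[L]=m,\quad V[\mathcal E]=\mathcal E,\quad \operatorname{div}V=rn,\quad V[J]=J-J^2.$$

In particular, $0\le V[m]\le m$ and $|V[J_{ii}/m]|\le J_{ii}/m$.

*Lemma 1:* Let $F(Y)$ be smooth, and write $\partial_i=\partial/\partial q_i$ with $F$ held fixed. For every allocation and distinct $i,j,l$,

$$q_i\partial_iG=f\kappa_i,\qquad q_i\partial_i\log f=\langle X_i\rangle-r,\qquad q_i\partial_i\langle F\rangle=\operatorname{cov}(F,X_i),\tag{5}$$

$$\big\langle F\,(U[\mathcal E]-\operatorname{div}U)\big\rangle=\big\langle SF\,U[L]+U[F]-V\big[F\,U[L]/m\big]\big\rangle,\tag{6}$$

$$\kappa_i-\kappa_j=(q_j^{-1}-q_i^{-1})\,\rho_{ij},\tag{7}$$

$$\rho_{il}-\rho_{jl}=(q_j^{-1}-q_i^{-1})\,\langle J_{li}W_{ij}W_{jl}\rangle,\tag{8}$$

$$\operatorname{cov}(J_{ii},X_i)=(1-\kappa_i)\langle X_i\rangle-\frac{\kappa_i}{q_i}-\sum_{j\ne i}\frac{\rho_{ij}}{q_i}.\tag{9}$$

Moreover, if $i\notin\mathcal A$,

$$-\langle(S^-+6)J_{ii}\rangle\le\sum_{j\in\mathcal A}\Delta_{ij}+\langle J_{ii}m_{\mathcal A}\rangle\le\langle(S^++6)J_{ii}\rangle.\tag{10}$$

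*Proof:* See Appendix A. ∎

Let $U_i$ be the field whose only nonzero column is $y_i$, in position $i$. For this field, (6) reads

$$\langle F(X_i-r)\rangle=\big\langle SFJ_{ii}+U_i[F]-V[FJ_{ii}/m]\big\rangle.\tag{11}$$

Equations (5) and (7) give $\partial_iG-\partial_jG=f(q_i-q_j)\Delta_{ij}/(q_iq_j)$. Hence an optimal allocation satisfies

$$\kappa_i=\frac{q_i\bar m}{P},\qquad \Delta_{ij}=0\ \text{ if }q_i\ne q_j,\qquad \Delta_{ij}\le0\ \text{ if }q_i=q_j,\ i\neq j.\tag{12}$$

For the last condition, note that $\Delta_{ij}$ is continuous in $q$. If it were positive, a small transfer of power between antennas $i$ and $j$ would increase $G$.

### C. Channel Hardening on the Outage Boundary

*Lemma 2:* For every allocation, $f$ is log-concave in $R$ and $\operatorname{var}m\le rq_{\max}$. If $\varphi\in C^1[0,\infty)$ and $\varphi(0)=0$, then

$$\operatorname{var}\sum_j\varphi(1/q_j)W_{jj}\le\big(r+\langle\operatorname{tr}W\rangle\big)\int_0^\infty\varphi'(\omega)^2\,d\omega.\tag{13}$$

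*Proof:* See Appendix B. ∎

Call an allocation *$Z$-regular* if its total power is $P$ and $q_{\max}\le Z/r$.

*Lemma 3:* Assume (2). Every optimal allocation is $Z_0$-regular for some $Z_0=Z_0(K)$. Every $Z$-regular allocation satisfies the following bounds, with constants depending only on $K$, $Z$, and $p$:

$$\|\operatorname{tr}W\|_p,\ \|S\|_p,\ \|X_i\|_p,\ \langle\operatorname{tr}W^2\rangle=O(r),\quad \|1/m\|_p=O(1/r),\quad \|J_{ii}\|_p=O(rq_i),\tag{14}$$

$$\operatorname{var}m=O(1),\qquad \operatorname{var}S=O(1),\qquad \operatorname{var}\mathcal E=O(r^2),\tag{15}$$

$$\langle X_i\rangle=r+s\kappa_i+O(rq_i).\tag{16}$$

*Proof:* See Appendix C. ∎

### D. Reduction to Two Cases

Suppose Theorem 1 is false for some $K$. Then there is a sequence of systems with $r\to\infty$, each having an optimal allocation with at least two levels. Put $z_j=rq_j\in(0,Z_0]$. By Lemma 3, we may pass to a subsequence along which:

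- the total power converges, and we also denote its limit by $P$;
- $\bar m/(rP)\to\ell>0$ and $s/r\to\sigma\in\mathbb R$;
- $r^{-1}\sum_j\delta_{z_j}$ converges weakly to a finite measure $\nu$;
- the sets $\{z_1,\dots,z_n\}$ converge in Hausdorff distance to a compact set $\mathcal Z$.

The measure $\nu$ is supported on $\mathcal Z$, and $\int y\,\nu(dy)=P$. Unlike $\nu$, the set $\mathcal Z$ records individual antennas. By (12), $\kappa_j=(\ell+o(1))z_j$ uniformly in $j$.

We derive a contradiction for $\sigma\le0$ in Section IV and for $\sigma>0$ in Section V.

## IV. Performance Analysis for Nonpositive Tilt

In this section, $\sigma\le0$, so $\|S^+\|_2=o(r)$ by (15). We obtain incompatible upper and lower bounds on one correlation.

Choose a level with total power at most $P/2$ and an index $i$ in it. Let $\mathcal A$ be the union of the other levels. Put $F=J_{ii}/z_i$, so that $\langle F\rangle\to\ell$ and $\|F\|_2=O(1)$. Since $\Delta_{ij}=0$ for $j\in\mathcal A$, (10) gives

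$$\langle Fm_{\mathcal A}\rangle=o(r).\tag{17}$$

Now let $U$ have columns $q_jBy_j$ for $j\in\mathcal A$ and zero columns elsewhere. Then

$$U[\mathcal E]=m_{\mathcal A},\quad \operatorname{div}U=\operatorname{tr}B\sum_{j\in\mathcal A}q_j(1-J_{jj}),\quad U[L]=\sum_{j\in\mathcal A}q_j(J-J^2)_{jj}.$$

Thus $0\le U[L]\le Z_0m_{\mathcal A}/r$. Also,

$$U[J_{ii}]=-\sum_{j\in\mathcal A}q_j\operatorname{Re}\big((J-J^2)_{ij}J_{ji}\big),$$

so $|U[F]|\le Z_0F/r$. Similarly, $|V[FU[L]/m]|\le3Z_0F/r$. Replacing $S$ by $s=O(r)$ in (6) costs $O(1)$ by (15). Using (3), we obtain

$$\langle Fm_{\mathcal A}\rangle\ge\frac P2\,re^{-K}\langle F\rangle-C\langle Fm_{\mathcal A}\rangle-O(1).$$

Hence $\langle Fm_{\mathcal A}\rangle\ge cr$, which contradicts (17).

## V. Performance Analysis for Positive Tilt

In this section, $\sigma>0$. We first describe the effect of changing the power of one antenna. We then locate the possible levels, show that they form one cluster, and show that the cluster is a single level.

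### A. Response of a Single Antenna

Choose an active antenna $i$ in each system. For $0<z\le Z:=Z_0+1$, replace $q_i$ by $z/r$. Then multiply all powers by $P/P_z$, where $P_z=P+(z-z_i)/r$. These allocations are feasible and, for large $r$, $2Z$-regular. The value $z=z_i$ gives the optimum.

Write $G(z)$, $f(z)$, $s(z)$, $\bar m(z)$, and $\kappa_j(z)$ for the quantities along this path, and put $\kappa(z)=\kappa_i(z)$. By (5) and (15),

$$\frac{d}{dz}\langle F\rangle=\frac{\operatorname{cov}(F,X_i)}{z}-\frac{\operatorname{cov}(F,\mathcal E)}{rP_z}=\frac{\operatorname{cov}(F,X_i)}{z}+O\big(\sqrt{\operatorname{var}F}\big).\tag{18}$$

Likewise, (5), (16), and $\mathcal E-rn=Sm$ give

$$G'=fv,\qquad(\log f)'=s(z)v+O(1),\qquad v(z):=\frac{\kappa(z)}z-\frac{\bar m(z)}{rP_z}=O(1).\tag{19}$$

The next lemma shows that one antenna does not change the rest of the system to leading order.

*Lemma 4:* Uniformly in $z\in(0,Z]$, we have $\bar m(z)/r\to\ell P$, $s(z)/r\to\sigma$, and

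$$\frac1r\sum_{j\ne i}\varphi(z_j)\kappa_j(z)\to\ell\int y\,\varphi(y)\,\nu(dy)\tag{20}$$

for every continuous $\varphi$ on $[0,Z]$. The convergence is also uniform over compact families of such functions.

*Proof:* See Appendix D. ∎

Define $u(z)=\kappa(z)-\ell z$, which depends on $r$. Then $-\ell z\le u\le1$ and $v=u/z+o(1)$. We also define the following functions, which do not depend on $r$:

$$g(z)=\ell(1+P)-(1-\ell z)(1+\sigma\ell z),$$

$$w(z)=\int\frac{y\,\nu(dy)}{z-y},\qquad b(z)=\frac1z+1-\sigma+2\sigma\ell z+w(z).$$

Since $\sigma>0$, $g$ is a strictly convex quadratic.

*Lemma 5:* Uniformly on compact subsets of $(0,Z]\setminus\mathcal Z$,

$$\frac zr\,u'(z)=-\Psi(z,u(z))+o(1),\qquad \Psi(z,u):=\sigma u^2+b(z)u+g(z).\tag{21}$$

*Proof:* By (18), $z\kappa'=\operatorname{cov}(J_{ii},X_i)+O(1)$. Substituting (7) and (16) into (9) gives

$$\frac zr\kappa'=(1-\kappa)(1+\sigma\kappa)-\frac\kappa z-\frac1r\sum_{j\ne i}\frac{z_j(\kappa-\kappa_j(z))}{z-z_j}+o(1).$$

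Apply (20) to $y/(z-y)$, extended continuously from a neighborhood of $\mathcal Z$. The normalized sum equals $u\,w(z)+\ell P+o(1)$. Substituting $\kappa=\ell z+u$ yields (21). ∎

The sign of $u$ tells us in which direction the antenna should move.

*Lemma 6:* Suppose $z_i\to\xi$, and let $I\subset(0,Z)$ be an open interval with endpoint $\xi$. Neither of the following can occur:

1. $I$ lies to the right of $\xi$, and on each compact subset of $I$, $u$ eventually exceeds a positive constant.
2. $I$ lies to the left of $\xi$, and on each compact subset of $I$, $u$ is eventually below a negative constant.

*Proof:* In the first case, fix $\xi_1<\xi_2<\xi_3$ in $I$ and a small $\delta>0$. For large $r$, (19) gives:

- $|v|\le C$ and $|(\log f)'|\le Cr$ on $[z_i,\xi+\delta]$, an interval of length at most $2\delta$;
- $v>0$ and $(\log f)'\ge-C$ on $[\xi+\delta,\xi_3]$;
- $v\ge c$ and $(\log f)'\ge cr$ on $[\xi_1,\xi_3]$.

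These constants do not depend on $\delta$. Integrate $G'=fv$ and keep only the contributions of $[z_i,\xi+\delta]$ and $[\xi_2,\xi_3]$. This gives

$$G(\xi_3)-G(z_i)\ge f(z_i)\big(ce^{(c-2C\delta)r}-2C\delta e^{2C\delta r}\big).$$

The right side is positive for $\delta<c/(4C)$ and large $r$, contrary to optimality. The second case follows by integrating toward the left. ∎

### B. Location of the Power Levels

Let $n_i$ be the size of the level containing $i$.

*Lemma 7:* At the optimum, uniformly in $i$,

$$g(z_i)=-\frac1r\sum_{j\ne i}\Delta_{ij}+o(1).\tag{22}$$

Consequently, every $y\in\mathcal Z$ satisfies

$$0\le g(y)\le\ell y\,\nu(\{y\}).\tag{23}$$

*Proof:* Optimality gives $v(z_i)=0$ and $v'(z_i)\le0$. By (14), (15), and (18), $z\bar m'=O(r)$. Differentiating the definition of $v$ therefore gives $z^2v'=\operatorname{cov}(J_{ii},X_i)+O(1)$. Thus $\operatorname{cov}(J_{ii},X_i)\le C$ at the optimum.

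In the other direction, (11) with $F=J_{ii}-\kappa_i$ gives

$$\operatorname{cov}(J_{ii},X_i)=s\operatorname{var}J_{ii}+O(1)\ge-C.$$

The left side of (9) is therefore $O(1)$. Substituting $\rho_{ij}/q_i=\kappa_j+\Delta_{ij}$, (12), and (16) proves (22).

By (12), only indices in the level of $i$ contribute to the sum, and their contributions are nonpositive. Since $\|S^-\|_2=O(1)$, (10) gives

$$0\le-\sum_{j\ne i}\Delta_{ij}\le n_i\kappa_i+O(1).$$

If $z_i\to y$, then $\limsup n_i/r\le\nu(\{y\})$. This proves (23). ∎

*Lemma 8:* The restriction of $\nu$ to $(0,\infty)$ is a single atom $a$. The quadratic $g$ has real roots $z_-\le z_+$, with $z_-<a$ and $0<z_+\le a$. Moreover, $\mathcal Z\subset\{z_-,z_+,a\}$, and

$$b>0\ \text{ on }(0,z_-),\qquad b<0\ \text{ on }(z_+,a).\tag{24}$$

Either interval may be empty.

*Proof:* Suppose that $b(z)=0$ and $g(z)>0$ at some $z\in(0,Z)\setminus\mathcal Z$. Then $\Psi\ge c$ on a neighborhood of $z$, for all $u$. By (21), $u'\le-cr$ on a fixed interval. This is impossible because $u$ is bounded. Hence no such $z$ exists.

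By (23), each point of $\mathcal Z$ with $g>0$ is a positive atom of $\nu$. Only finitely many such points have $g\ge\epsilon$, so each is isolated in $\mathcal Z$. The function $b$ tends to $-\infty$ on the left of such an atom and to $+\infty$ on its right. It therefore vanishes between two consecutive atoms in the same component of $\{g>0\}$. Thus each component contains at most one point of $\mathcal Z$, and $\mathcal Z$ is finite.

It follows that $b$ is continuous on $(0,Z)$ away from the positive atoms, and $b(0+)=+\infty$. Every zero of $b$ in $(0,Z)$ has $g\le0$, since points of $\mathcal Z$ that are not atoms have $g=0$.

Let $a$ be the smallest positive atom, which exists because $\int y\,\nu(dy)=P$. Then $b$ has a zero in $(0,a)$, where $g\le0$, while $g(a)\ge0$. This proves the claims about the roots. A second positive atom would produce a zero of $b$ beyond $a$, where $g>0$. The inclusion for $\mathcal Z$ now follows from (23). Finally, $b$ has no zeros on the intervals in (24), and its limits at $0$ and $a$ determine its signs. ∎

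### C. Exclusion of Outlying Antennas

*Lemma 9:* We have $\mathcal Z=\{a\}$ and $g(a)>0$.

*Proof:* On $I_0=(\max\{z_-,0\},z_+)$, we have $g<0$. There, $\Psi(z,\cdot)$ has continuous roots $u_-(z)<0<u_+(z)$, whose sum is $-b(z)/\sigma$.

We use the following barrier principle. Let $\phi$ be a fixed $C^1$ function with $u_-<\phi<u_+$ on a compact subinterval of $I_0$. At any point where $u=\phi$, (21) gives $u'\ge cr>\phi'$ for large $r$. Hence $u$ cannot cross $\phi$ downward as $z$ increases.

We exclude four cases. In each, we move an antenna whose scaled power converges to the point under consideration.

**The atom is $a=z_+$:** As $z\uparrow a$, we have $u_+>-b/\sigma\to\infty$. We claim that, eventually, $u\le u_-/2$ on each compact subset of $I_0$. Otherwise, along a subsequence, $u>u_-/2$ at points converging to some $\xi\in I_0$. Choose a barrier that lies below $u_-/2$ near $\xi$ and exceeds $1$ at a later point. This contradicts $u\le1$ and proves the claim. The claim contradicts part 2 of Lemma 6. Hence $a>z_+$ and $g(a)>0$.

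**An antenna converges to $z_+$:** On a compact subinterval of $(z_+,a)$, we have $g>0$ and $b<0$. Thus there is an $\eta>0$ such that $\Psi\ge c$ whenever $u\le\eta$. If $u\le\eta$ at some point, (21) makes $u$ decrease at rate at least $cr$ from that point to the end of the subinterval. Since $u$ is bounded, $u>\eta$ except within $O(1/r)$ of the right endpoint. The subinterval is arbitrary, so this contradicts part 1 of Lemma 6.

**An antenna converges to $z_->0$:** On a compact subinterval of $(0,z_-)$, we have $g>0$ and $b>0$. Thus $\Psi\ge c$ whenever $u\ge-\eta$, for some $\eta>0$. The preceding argument, run toward the left, gives $u<-\eta$ except within $O(1/r)$ of the left endpoint. This contradicts part 2 of Lemma 6.

**An antenna converges to $z_-=0$:** As $z\downarrow0$, we have $u_-<-b/\sigma\to-\infty$, whereas $u\ge-\ell z$. Given a compact subset of $I_0$, choose a barrier that starts below $-\ell z$ at a small $z$ and is positive on that subset. Then $u$ exceeds a positive constant on the subset. This contradicts part 1 of Lemma 6. ∎

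### D. Equality of the Active Powers

By Lemma 9, $z_j\to a>0$ uniformly in $j$. The proof of Lemma 7 then shows that every level has at least $cr$ members. By (22), symmetry within a level, and $n_l\le Kr$,

$$\Delta_{li}\le-c\quad\text{for distinct }l,i\text{ in the same level}.\tag{25}$$

Let $\mathcal A$ and $\mathcal A'$ be different levels. Take distinct $l,i\in\mathcal A$ and $j\in\mathcal A'$. By symmetry, $\tau=\langle J_{li}W_{ij}W_{jl}\rangle$ does not depend on this choice. Put $D=W_{\mathcal A\mathcal A'}W_{\mathcal A'\mathcal A}\succeq0$. Summing over all choices gives

$$|\mathcal A|(|\mathcal A|-1)|\mathcal A'|\,\tau=\Big\langle\operatorname{tr}(J_{\mathcal A\mathcal A}D)-\sum_{i\in\mathcal A}J_{ii}D_{ii}\Big\rangle.$$

Both terms inside the brackets lie in $[0,\operatorname{tr}W^2]$. Hence $\tau=O(r^{-2})$ by (14).

Since $q_j^{-1}-q_i^{-1}=o(r)$, (8) gives $\rho_{il}-\rho_{jl}=o(1/r)$. Therefore,

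$$\Delta_{li}-\Delta_{lj}=\frac{\rho_{il}-\rho_{jl}}{q_l}-(\kappa_i-\kappa_j)=o(1).$$

But $\Delta_{lj}=0$ by (12), which contradicts (25). This proves Theorem 1. ∎

## VI. Numerical Examples

The following examples evaluate the formulas above. No simulations are used.

### A. Number of Active Antennas

At $P=10$, that is, 10 dB, the threshold is $\log_2 11\approx3.46$ bits per receive antenna. At any fixed positive rate per antenna up to this value, large arrays use all transmit antennas with equal power.

At $\log_2 31\approx4.95$ bits per receive antenna, we have $x=3$, and (4) gives $k/r\le3.44$. A large system with $t=8r$ therefore switches off more than half of its antennas. By Theorem 1, the remaining antennas have exactly equal power.

### B. Fixed Outage Probability

Fix $P$, and let $t/r$ tend to a positive finite limit. For isotropic inputs, the Marchenko–Pastur law shows that $L/r$ converges in probability to a constant [1]. By Jensen's inequality, this constant lies strictly between $0$ and $\log(1+P)$. Remark 1 then applies at every fixed outage level $\varepsilon\in(0,1)$. For all large $r$, the $\varepsilon$-outage capacity is exactly the $\varepsilon$-quantile of $\log\det(I+(P/t)HH^H)$. This includes $\varepsilon=0.9$, near which the counterexamples in [4] occur.

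## VII. Conclusions

We have proved Telatar's conjecture for all sufficiently large arrays in the proportional regime. In this regime, (1) the optimal received signal covariance is exactly one scaled Wishart matrix, so that (1) reduces to a choice of the integer $k$; (2) all antennas are used at rates up to $r\log(1+P)$; and (3) this threshold cannot be raised uniformly over antenna ratios. We have not determined $r_0(K)$, a closed form for $k$ above the threshold, or the behavior when the ratios in (2) tend to zero or infinity.

## Appendix

### A. Proof of Lemma 1

We have $q_i\partial_ip_q=(X_i-r)p_q$, which gives the last two identities in (5). Also, $\operatorname{div}(p_qU_i)=(r-X_i)p_q$ and $U_i[L]=J_{ii}$. The divergence theorem on $\{L<R\}$ yields

$$q_i\partial_iG=\mathbb E\big[(X_i-r)1\{L\ge R\}\big]=f\kappa_i.\tag{26}$$

The field $\tilde U=FU-(FU[L]/m)V$ is tangent to every level set of $L$. Hence $\langle\operatorname{div}\tilde U-\tilde U[\mathcal E]\rangle=0$, and expanding this gives (6).

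For anti-Hermitian $\Omega$, the map $Y\mapsto Ye^{\epsilon\Omega}$ preserves $\delta(L-R)\,dY$. Its derivative acts by $\dot W=[W,\Omega]$ and $\dot J=[J,\Omega]$. Thus $\langle\dot F\rangle=\langle F\dot{\mathcal E}\rangle$ for polynomials $F$ in the entries of $W$ and $J$. This identity extends complex-linearly to $\Omega=e_je_i^T$, for which

$$\dot{\mathcal E}=(q_i^{-1}-q_j^{-1})W_{ij}.$$

For $F=J_{ji}$, we have $\dot F=J_{jj}-J_{ii}$, which gives (7). For $F=J_{li}W_{jl}$, we have $\dot F=J_{lj}W_{jl}-J_{li}W_{il}$, which gives (8).

The $(i,i)$ entry of $WJ=W-J$ gives $\sum_{j\ne i}\rho_{ij}=q_i\langle X_i(1-J_{ii})\rangle-\kappa_i$. This is (9).

Finally, let the only nonzero column of $U$ be $y_jJ_{ji}$, in position $i$. Then

$$U[\mathcal E]=\operatorname{Re}(W_{ij}J_{ji})/q_i,\qquad \operatorname{div}U=J_{jj}(1-J_{ii}),\qquad U[L]=|J_{ij}|^2.$$

Equation (6) with $F=1$ becomes

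$$\Delta_{ij}+\langle J_{ii}J_{jj}\rangle=\big\langle S|J_{ij}|^2-V[|J_{ij}|^2/m]\big\rangle.$$

Since $0\preceq J\preceq I$, we have $\sum_j|J_{ij}|^2\le J_{ii}$. The Cauchy–Schwarz inequality gives $\sum_j|V[|J_{ij}|^2/m]|\le3J_{ii}/m\le6J_{ii}$. Summing over $\mathcal A$ proves (10). ∎

### B. Proof of Lemma 2

Order the antennas so that $\omega_h=1/q_h$ is nonincreasing. Put $\omega_{n+1}=0$ and $d_h=\omega_h-\omega_{h+1}\ge0$. Let $\lambda^h$ be the decreasing vector of the $\min\{h,r\}$ nonzero eigenvalues of $\sum_{j\le h}y_jy_j^H$, and let $|\lambda^h|$ be their sum. Then $W_{hh}=|\lambda^h|-|\lambda^{h-1}|$.

By the rank-one update formula [8], [9], these vectors form a Markov chain. Its transition density is supported on interlacing vectors and equals a constant times

$$\frac{D_h(\lambda^h)}{D_{h-1}(\lambda^{h-1})}\,e^{-\omega_h(|\lambda^h|-|\lambda^{h-1}|)},\qquad D_h(\lambda)=\prod_{l<l'}(\lambda_l-\lambda_{l'})\prod_l\lambda_l^{(r-h)^+}.$$

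The joint density is therefore proportional to $D_n(\lambda^n)\exp(-\sum_hd_h|\lambda^h|)$.

Use the coordinates $x_l^h=\log(1+\lambda_l^h)$. The interlacing domain is convex, and the Jacobian is log-linear. The function $\log D_n$ is concave because $\log(e^x-e^{x'})$ is concave on $\{x>x'\}$. Thus the density is $e^{-\Phi}$, with

$$\nabla^2\Phi\succeq\operatorname{diag}\big(d_he^{x_l^h}\big).$$

Moreover, $L=\sum_lx_l^n$ is linear. Marginals of log-concave densities are log-concave [10], which proves the claim about $f$.

The Brascamp–Lieb inequality [11] bounds the variance of $F$, under a density $e^{-\Phi}$ on a convex domain with $\nabla^2\Phi\succ0$, by the mean of $\nabla F^T(\nabla^2\Phi)^{-1}\nabla F$. Apply it on the hyperplane $L=R$. Restriction to a hyperplane can only decrease this quadratic form, so

$$\operatorname{var}F\le\Big\langle\sum_{h,l}\frac{(\partial F/\partial x_l^h)^2}{d_he^{x_l^h}}\Big\rangle.\tag{27}$$

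Rows with $d_h=0$ may be omitted if $F$ does not depend on them. To see this, add $\epsilon|x|^2$ to $\Phi$ and let $\epsilon\downarrow0$.

For $F=m=\sum_l(1-e^{-x_l^n})$, (27) is at most $r/d_n=rq_{\max}$. The function in (13) equals $\sum_h(\varphi(\omega_h)-\varphi(\omega_{h+1}))|\lambda^h|$. For it, (27) is at most

$$\big(r+\langle\operatorname{tr}W\rangle\big)\sum_{h:\,d_h>0}\frac{(\varphi(\omega_h)-\varphi(\omega_{h+1}))^2}{d_h}.$$

The Cauchy–Schwarz inequality now gives (13). ∎

### C. Proof of Lemma 3

**Moments of $\mathcal E$:** Suppose that $n_0\le r$ antennas each have power at least $q_0$. The Gram determinant of $n_0$ standard Gaussian columns is a product of independent gamma variables with shapes $r,\dots,r-n_0+1$. Each exceeds $y$ with probability at least $e^{-y}$. Hence

$$G\ge\exp\big(-n_0e^{R/n_0}/q_0\big).\tag{28}$$

A $Z$-regular allocation has at least $Pr/(2Z)$ antennas with power at least $P/(2t)$, so $G\ge e^{-Cr^2}$. The isotropic allocation is $K^2$-regular. The same bound therefore holds for optimal allocations.

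Markov's inequality gives $\Pr\{\operatorname{tr}W<2rP\}\ge1/2$. Shrinking this event by the factor $\sqrt\theta$, where $\theta=\min\{1,R/(2rP)\}$, gives

$$1-G\ge\Pr\{\operatorname{tr}W<R\}\ge\theta^{rn}/2\ge e^{-Cr^2}.$$

By Lemma 2, $G$ and $1-G$ are log-concave in $R$. If $G\le1/2$, comparison with rate zero gives $f/G\ge(\log2)/R$. Otherwise, we compare with rate $R+4rP$, at which $1-G\ge3/4$ because $\mathbb EL\le rP$. This gives $f/(1-G)\ge\log(3/2)/(4rP)$. In both cases, $f\ge e^{-Cr^2}$.

For any allocation, summing (26) gives $f\bar m\le\sqrt{rn}$, and hence $f\le2\sqrt{rn}$. Consequently,

$$\langle e^{\mathcal E/2}\rangle=2^{rn}f(2q)/f(q)\le e^{Cr^2}.$$

Thus $\|\mathcal E\|_p=O(r^2)$ for regular allocations and for optimal ones.

**Regularity of an optimum:** Equation (11) with $F=1$ gives $\langle X_i\rangle\le r+1+\langle\mathcal EJ_{ii}/m\rangle$. Therefore,

$$\langle\operatorname{tr}W\rangle\le(r+1)P+q_{\max}\langle\mathcal E\rangle.$$

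At an optimum, $q_{\max}\le P/\bar m$ by (12) and $\kappa_i\le1$. Equation (3), Hölder's inequality, and $\bar m\le r$ now give

$$R^4\le256\,\bar m^3\langle\operatorname{tr}W\rangle\le Cr^2\bar m^2.$$

Hence $\bar m\ge cr$ and $q_{\max}\le Z_0/r$.

**The bounds (14):** For a regular allocation, $\operatorname{tr}W\le Z\mathcal E/r$. This bounds $\operatorname{tr}W$, then $1/m$ through (3), and then $S$. For integer $p$, (11) with $F=X_i^{p-1}$ gives

$$\langle X_i^p\rangle\le\langle(r+|S|+p)X_i^{p-1}\rangle.$$

Thus $\|X_i\|_p=O(r)$, and $J_{ii}\le q_iX_i$ gives the bound on $J_{ii}$.

For $U=YW$, we have $U[\mathcal E]\ge\operatorname{tr}W^2/q_{\max}$, $\operatorname{div}U=(r+n)\operatorname{tr}W$, and $U[L]=\operatorname{tr}W-m$. Equation (6) gives

$$\langle\operatorname{tr}W^2\rangle\le q_{\max}\langle(r+n+|S|+2)\operatorname{tr}W\rangle=O(r).$$

**The bounds (15) and (16):** Lemma 2 gives $\operatorname{var}m=O(1)$. Put $T=-S-V[m]/m^2$. The divergence theorem for the field $FV/m$ gives

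$$\frac{d}{dR}\big(f\langle F\rangle\big)=f\,\big\langle FT+V[F]/m\big\rangle.$$

Taking $F=1$ and $F=T$, we find that $d^2\log f/dR^2=\operatorname{var}T+\langle V[T]/m\rangle$. This is nonpositive by Lemma 2. Since $|V[V[m]]|\le m$,

$$\operatorname{var}T\le\Big\langle\frac{\mathcal E+3}{m^2}+\frac{|S|}m\Big\rangle=O(1).$$

As $|S+T|\le2$, we obtain $\operatorname{var}S=O(1)$. The identity $\mathcal E=rn+Sm$ and the bound $m\le r$ give $\operatorname{var}\mathcal E=O(r^2)$. Finally, (11) with $F=1$ gives $\langle X_i\rangle-r-s\kappa_i=O(\|J_{ii}\|_2)$, which is (16). ∎

### D. Proof of Lemma 4

Let $F=m$ or $F=\sum_{j\ne i}\chi(z_j)W_{jj}$, where $\chi$ is a fixed $C^1$ function with compact support in $(0,\infty)$. Then $\operatorname{var}F=O(1)$ along the path. For the second choice, apply (13) to the function $\omega\mapsto\chi(rP_z/(P\omega))$, whose squared derivative has integral $O(1/r)$. The omitted $i$th term has norm $O(1)$.

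Equation (18) for $W_{ii}$ gives

$$\frac{d}{dz}\langle W_{ii}\rangle=\frac{P}{rP_z}\operatorname{var}X_i+O(1).$$

Since $0\le\langle W_{ii}\rangle\le C$, it follows that $\int_0^Z\operatorname{var}X_i\,dz=O(r)$. By the Cauchy–Schwarz inequality,

$$\int_\epsilon^Z\frac{|\operatorname{cov}(F,X_i)|}{z}\,dz=O\big(\sqrt{r/\epsilon}\big).$$

For $z\le\epsilon$, apply (11) to $F-\langle F\rangle$. We have $|U_i[F]|\le J_{ii}$, $|V[F]|\le C\operatorname{tr}W$, and $\|J_{ii}\|_4=O(z)$. Hölder's inequality gives $\operatorname{cov}(F,X_i)=O(rz)$.

By (18), the total variation of $\langle F\rangle$ along the path is therefore $O(\epsilon r+\sqrt{r/\epsilon})$. With $\epsilon=r^{-1/3}$, this is $o(r)$. In particular, $\bar m(z)/r\to\ell P$.

Now take $\chi(y)=\varphi(y)/y$, first for smooth $\varphi$ with compact support in $(0,\infty)$. Since $P/P_z=1+O(1/r)$, the sum

$$\sum_{j\ne i}\varphi(z_j)\big(\langle X_j\rangle-r\big)$$

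varies by $o(r^2)$ along the path. By (14) and (16), $|\langle X_j\rangle-r|\le Crz_j$. The conclusion therefore extends by approximation to every continuous $\varphi$ on $[0,Z]$. Applying (16) again gives

$$s(z)\sum_{j\ne i}\varphi(z_j)\kappa_j(z)=s(z_i)\sum_{j\ne i}\varphi(z_j)\kappa_j(z_i)+o(r^2).$$

The choice $\varphi=1$ yields $s(z)/r\to\sigma$. Since $\sigma>0$ and $\kappa_j(z_i)=(\ell+o(1))z_j$, (20) follows. The functionals in (20) are uniformly bounded, which gives uniformity over compact families. ∎

### E. Proof of Theorem 2

Suppose an optimal allocation has $n<t$, and add a column of power $\epsilon$. By unitary invariance, the success probability becomes $\mathbb E\,\tilde G(\epsilon\|h\|^2)$, where $h\sim\mathcal{CN}(0,I_r)$ and

$$\tilde G(y)=\Pr\{\log\det(I+ye_1e_1^H+YY^H)\ge R\}.$$

The function $\tilde G$ is bounded and smooth near zero, with $\tilde G'(0)=f\langle B_{11}\rangle$. The derivative with respect to $\epsilon$ at zero is therefore $f\langle\operatorname{tr}B\rangle$.

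By optimality, this derivative is at most the common derivative $f\bar m/P$ of the active antennas. Since $\bar m=r-\langle\operatorname{tr}B\rangle$, we obtain $\langle\operatorname{tr}B\rangle\le r/(1+P)$. For $r\ge2$, the inequality $\operatorname{tr}B\ge re^{-R/r}$ is almost surely strict. Hence $R>r\log(1+P)$, which proves part 1.

For part 2, $L\ge R$ implies $\operatorname{tr}W\ge r(e^{R/r}-1)=rPx$. With $k$ equal powers, $k\operatorname{tr}W/P$ is a gamma variable of shape $rk$. The Chernoff bound gives

$$G\le e^{-rk(x-1-\log x)}.$$

By (28), $r$ equal powers achieve $G\ge\exp(-r^2e^{R/r}/P)$. Comparing the two bounds proves (4). ∎

## References

[1] E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, no. 6, pp. 585–595, 1999.

[2] E. Abbe, S.-L. Huang, and E. Telatar, "Proof of the outage probability conjecture for MISO channels," *IEEE Trans. Inf. Theory*, vol. 59, no. 5, pp. 2596–2602, 2013.

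[3] E. A. Jorswieck and H. Boche, "Outage probability in multiple antenna systems," *Eur. Trans. Telecommun.*, vol. 18, no. 3, pp. 217–233, 2007.

[4] G. Li, J. Yan, and Y. Gu, "On the outage probability conjecture for MIMO channels," arXiv:1711.01782, 2017.

[5] J. Zhu, R. Schober, and V. K. Bhargava, "Secure transmission in multi-cell massive MIMO systems," *IEEE Trans. Wireless Commun.*, vol. 13, no. 9, pp. 4766–4781, 2014.

[6] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, "A new approach for mutual information analysis of large dimensional multi-antenna channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 9, pp. 3987–4004, 2008.

[7] P. Kazakopoulos, P. Mertikopoulos, A. L. Moustakas, and G. Caire, "Living at the edge: A large deviations approach to the outage MIMO capacity," *IEEE Trans. Inf. Theory*, vol. 57, no. 4, pp. 1984–2007, 2011.

[8] P. J. Forrester and E. M. Rains, "Interpretations of some parameter dependent generalizations of classical matrix ensembles," *Probab. Theory Relat. Fields*, vol. 131, pp. 1–61, 2005.

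[9] A. B. Dieker and J. Warren, "On the largest-eigenvalue process for generalized Wishart random matrices," *ALEA*, vol. 6, pp. 369–376, 2009.

[10] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, pp. 335–343, 1973.

[11] H. J. Brascamp and E. H. Lieb, "On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation," *J. Funct. Anal.*, vol. 22, no. 4, pp. 366–389, 1976.
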